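\documentclass{lmcs}
\usepackage{amsmath,amssymb}
\keywords{Monadic Second-Order Logic, Operator Precedence Languages, Nested Words, Clique-Width, Quantifier Alternation}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Lam}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\alt}{\operatorname{alt}}

\begin{document}

\title[The Exact Reach of B\"uchi's Theorem]{Beyond Operator Precedence: The Exact Reach of B\"uchi's Theorem on Structured Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On ordinary words, nested words and operator precedence words, every Monadic Second-Order (MSO) sentence is equivalent to an existential one. We determine on which words with additional binary relations this logical form of B\"uchi's theorem holds. For a class that is closed under deleting positions there are exactly two possibilities. If the class has bounded clique-width, MSO collapses to its existential fragment, because a parse tree of bounded width is first-order definable. Otherwise the monadic quantifier alternation hierarchy is infinite, although formulas may use the linear order. The relations are arbitrary: they may come from several stacks, from queues, or from data equality.
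\end{abstract}

\maketitle

\section{Introduction}

Automata-based model checking relies on the robustness of regular languages. In logical terms, this robustness is B\"uchi's theorem \cite{Buc60}: every MSO sentence on words is equivalent to one that guesses a labeling and checks it in First-Order Logic (FO). In particular, such guess-and-check specifications can be complemented.

To reason on procedural programs, words have been enriched with binary relations. Nested words \cite{AM09} match calls with returns. Operator Precedence (OP) words carry a chain relation, which also models exceptions. B\"uchi's theorem survives in both settings \cite{AM09,LMPP15}, and both have FO-complete temporal logics \cite{AABEIL08,CMP}. Concurrent programs need several stacks or queues. There the theorem fails in general \cite{BL06,Bol08}, but it has been recovered under various restrictions \cite{GKM06,LMP07,FMR22}, each with its own proof.

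Chiari, Mandrioli and Pradella \cite{CMP} present OP words as one step in the search for richer structures that keep the good properties of words. In this paper we find where that search ends, as far as B\"uchi's theorem is concerned. We allow arbitrary binary relations and prove a dichotomy. On a class of bounded clique-width, one block of existential set quantifiers suffices. On a class of unbounded clique-width that is closed under deleting positions, no fixed number of blocks does.

The first half rests on a parsing theorem. OP words come with a syntax tree that FO can see, whereas a word of bounded clique-width comes with none. We show that FO can nevertheless define one, with no guessing. For the second half, we find in any class of unbounded clique-width words with a narrow cut and arbitrarily much usable memory on both sides of it.

Section~\ref{sec:background} gives the background, and Section~\ref{sec:result} states the dichotomy and relates it to earlier work. Section~\ref{sec:parse} proves the collapse, and Section~\ref{sec:strict} the strictness of the hierarchy.

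\section{Structured Words}\label{sec:background}

A \emph{structured word}, or just \emph{word}, is a finite structure $W=\langle V,<,R_1,\dots,R_s\rangle$, where $<$ is a linear order on the set $V$ of positions and each $R_i$ is a binary relation. The number $s$ is fixed. A class of words is \emph{hereditary} if it is closed under induced substructures. A \emph{labeling} adds finitely many unary predicates, the atomic propositions.

A $\Sigma_j$ sentence consists of $j$ alternating blocks of set quantifiers, the first existential, followed by an FO formula. It may use $<$. Two sentences are \emph{equivalent on} a class $\K$ if they agree on all labelings of all words of $\K$.

Matrices are over $\mathbb F_2$, and $K[P,Q]$ is the submatrix of $K$ with rows $P$ and columns $Q$. We use the standard inequality
\begin{equation}\label{eq:rank}
\rk K[P,Q]+\rk K[P',Q']\ge \rk K[P\cap P',Q\cup Q']+\rk K[P\cup P',Q\cap Q'].
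\end{equation}
Let $\R$ be the list of the relations $<,R_1,\dots,R_s$ and their converses. For disjoint sets of positions put
\[
\rho(X,Y)=\sum_{R\in\R}\rk R[X,Y],\qquad \rho(X)=\rho(X,V\setminus X).
\]
The function $\rho(X,Y)$ is symmetric, and it is monotone and subadditive in each argument. The elements of $X$ fall into at most $2^{\rho(X,Y)}$ \emph{classes toward $Y$}, two elements being in the same class if they have the same relations with every element of $Y$. By \eqref{eq:rank} and symmetry,
\begin{align}
\rho(X\cap Y)+\rho(X\cup Y)&\le\rho(X)+\rho(Y),\label{eq:sub}\\
\rho(X\setminus Y)+\rho(Y\setminus X)&\le\rho(X)+\rho(Y).\label{eq:posi}
\end{align}

Let $\alt(X)$ count the pairs of consecutive positions with exactly one member in $X$. The relations $<$ and $>$ together contribute exactly $\alt(X)$ to $\rho(X)$. So a set with $\rho(X)\le b$ is described by at most $b$ positions and one bit, and the condition $\rho(X)\le b$ is first-order. Hence, \emph{for fixed $b$, FO can quantify over the sets with $\rho(X)\le b$}.

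The \emph{width} of $W$ is the least $w$ for which there is a tree of maximum degree three, with the positions as leaves, in which every edge separates a set $X$ with $\rho(X)\le w$ from its complement. A class has bounded width iff it has bounded clique-width, the order being counted among the relations \cite{OS06,KR13}.

\begin{thm}[\cite{RS91,GGRW06}]\label{thm:tangle}
If $W$ has width at least $k>|\R|$, one can call \emph{big} exactly one of $X$ and $V\setminus X$, for each $X$ with $\rho(X)<k$, so that any three big sets intersect and no singleton is big.
\end{thm}

Call a class \emph{tame} if, for some $g$, none of its words has pairwise disjoint intervals $I_1,\dots,I_g,I'_1,\dots,I'_g$ with $\rho(I_a,I'_b)\ge g$ for all $a,b$. This is the property called bounded grid rank in \cite{TW4}.

\begin{thm}[\cite{TW1,TW4}]\label{thm:tww}
Let $\K$ be a hereditary class of words.
\begin{enumerate}
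\item $\K$ is tame iff it has bounded twin-width. In that case every FO formula $\varphi(\bar x,\bar y)$ has bounded VC-dimension on the labelings of words of $\K$.
\item If $\K$ is not tame, there are a relation $R_i$ and an encoding such that every encoded permutation matrix is an ordered submatrix of $R_i$ in some word of $\K$. The encoding is one of six: leave the matrix unchanged, complement it, or propagate each $1$ in a fixed one of the four directions.
\end{enumerate}
\end{thm}

We also use that FO transductions preserve bounded twin-width \cite{TW1} and that MSO transductions preserve bounded clique-width \cite{CE12}.

\section{The Dichotomy}\label{sec:result}

\begin{thm}\label{thm:main}
Let $\K$ be a class of structured words.
\begin{enumerate}
\item If $\K$ has bounded clique-width, every MSO sentence is equivalent on $\K$ to a $\Sigma_1$ sentence, computable from it and from the bound.
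\item If $\K$ is hereditary and has unbounded clique-width, then for every $j$ some MSO sentence is equivalent on $\K$ to no $\Sigma_j$ sentence.
\end{enumerate}
\end{thm}

If $\Sigma_j$ is closed under negation on $\K$, it captures MSO on $\K$. So in case (2) no $\Sigma_j$ is closed under negation, and $\Sigma_j\subsetneq\Sigma_{j+1}$ for all $j$.

\subsection{Motivating Examples}

The \emph{tree-width} of a word is that of the graph formed by the $R_i$ and the successor relation. Bounded tree-width implies bounded clique-width, since $<$ is MSO-definable from the successor. The converse holds when the $R_i$ have bounded degree \cite{CE12}.

A trace of a program with several recursive threads and exceptions carries one chain relation per thread. Bounds on context switches, phases or scopes are standard ways to bound the tree-width of multi-stack traces \cite{MP11,CGK12}.

\begin{cor}
On every class of words of bounded tree-width with finitely many chain relations, stacks and queues, MSO equals $\Sigma_1$.
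\end{cor}

Theorem~\ref{thm:main} also covers dense relations, such as equality of data values. In the other direction, view a multiply nested word as a structured word, so that deleting a call or a return turns its partner into an internal position.

\begin{cor}
On a hereditary class of multiply nested words of unbounded tree-width, multi-stack nested-word automata are not closed under complement.
\end{cor}
\begin{proof}
These automata define $\Sigma_1$ properties, recognize the atomic formulas, and are closed under union and projection. Closure under complement relative to the class would give $\mathrm{MSO}=\Sigma_1$ on it.
\end{proof}

\subsection{Comparison with the state of the art}

Besides one-stack structures, the collapse was known for existentially bounded message sequence charts \cite{GKM06}, bounded-phase words \cite{LMP07} and 2-wave words \cite{FMR22}. These classes have bounded tree-width. The cited papers also give equivalent automata, which Theorem~\ref{thm:main} does not.

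The closest general result is by Geniet, Ghasemi and Kant\'e \cite{GGK26}. They obtain decompositions of tournaments of bounded \emph{linear} clique-width by an FO transduction, and deduce a collapse to existential MSO. We assume an order, but treat tree-shaped decompositions. Without an order, decompositions have been defined by means of set quantifiers \cite{BP16,Sie26}. The collapse itself then fails, already on disjoint unions of cycles \cite{Fag75}.

Strictness was known for particular classes: grids \cite{MST02}, all message sequence charts \cite{BL06} and all 2-nested words \cite{Bol08}. Schwentick \cite{Sch96} showed that connectivity is not $\Sigma_1$ on ordered graphs. Our final counting argument follows \cite{MST02}. The new task is to find a structure to which it applies inside an arbitrary class, and to control the order there. The analogous classification for FO versus MSO is in \cite{EGT16,Mah25}.

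\section{First-Order Parsing}\label{sec:parse}

A \emph{parse} of $W$ is a family $\Lam$ of nonempty sets of positions, any two nested or disjoint, that contains $V$ and all singletons. The \emph{children} of a non-singleton $Y\in\Lam$ are the maximal members properly contained in $Y$. They partition $Y$, and we order them by their least positions.

\subsection{Well-Linked Sets}

A set $X$ is \emph{well-linked} if it has no partition $X=A\uplus B$ with $\rho(A),\rho(B)<\rho(X)$. Singletons and $V$ are well-linked. The next two lemmas are known in other forms \cite{OS06,Kor25}.

\begin{lem}\label{lem:beta}
In a word of width at most $w$, every well-linked set $X$ has $\rho(X)\le\beta:=|\R|(3w+2)$.
\end{lem}
\begin{proof}
Suppose $\rho(X)>\beta$. Then some $R[X,V\setminus X]$ has a set $B$ of $3w+3$ independent columns. Some edge of the tree witnessing the width splits $V$ into sets $Z,Z'$ that each contain at least $w+1$ elements of $B$. Now $\rho(X\cup Z)\ge\rk R[X,B\setminus Z]>w\ge\rho(Z)$, so \eqref{eq:sub} gives $\rho(X\cap Z)<\rho(X)$. Likewise $\rho(X\cap Z')<\rho(X)$.
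\end{proof}

\begin{lem}\label{lem:trans}
Let $X$ be a disjoint union of well-linked sets. If $X$ is not well-linked, this is witnessed by a partition that splits none of them.
\end{lem}
\begin{proof}
Let $X=A\uplus B$ be a witness that splits one of the sets, $C$. Since $C$ is well-linked, we may assume $\rho(C\cap A)\ge\rho(C)$. Then \eqref{eq:sub} gives $\rho(A\cup C)\le\rho(A)$, and \eqref{eq:posi} gives $\rho(B\setminus C)\le\rho(B)$. So we can move $C$ into $A$, and repeat.
\end{proof}

\subsection{Refining a Parse}

A \emph{block} of $Y\in\Lam$ is a union of children of $Y$ other than the first. Its \emph{size} is the number of those children. A parse is \emph{$(b,t)$-good} if its members are well-linked and every block $X$ of size greater than $t$ has $\rho(X)>b$. Omitting the first child is what lets the order break ties below.

\begin{lem}\label{lem:refine}
For all $b\ge1$ and $t\ge0$ there is $t'$ such that every $(b-1,t)$-good parse $\Lam$ extends to a $(b,t')$-good parse $\Lam'$. If $\Lam$ is FO-definable, so is $\Lam'$.
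\end{lem}
\begin{proof}
Put $e=t\cdot t!\,(4b+1)^t$ and $T=e+2t$. Fix a non-singleton $Y\in\Lam$. Call a block $X$ of $Y$ \emph{tight} if it has size greater than $t$ and $\rho(X)\le b$. A tight block is \emph{maximal} if no tight block with the same least position properly contains it. Let $\mathcal M$ be the set of maximal tight blocks of size greater than $T$. Two members of $\mathcal M$ are \emph{rivals} if neither contains the other. For $M\in\mathcal M$, let $M^\circ$ be $M$ minus all its rivals. We obtain $\Lam'$ by adding all sets $M^\circ$, for all $Y$.

\emph{(i) Rivals $M,N$ share at most $t$ children.} Otherwise $\rho(M\cap N)\ge b$, so $\rho(M\cup N)\le b$ by \eqref{eq:sub}. Then $M\cup N$ is tight and has the same least position as $M$ or $N$, contradicting maximality.

\emph{(ii) Removing any collection of rivals from $M$ leaves a set with $\rho\le b$.} Let $M'\subseteq M$ be a block with $\rho(M')\le b$, and let $N$ be a rival of $M$. By (i), the block $N\setminus M'$ has size greater than $t$, so $\rho(N\setminus M')\ge b$. Then \eqref{eq:posi} gives $\rho(M'\setminus N)\le b$. Remove the rivals one at a time.

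\emph{(iii) $M\setminus M^\circ$ has size at most $e$.} The intersections of $M$ with its rivals have size at most $t$. By the sunflower lemma, it suffices to show that no $4b+2$ of them form a sunflower. Suppose they do. Remove one of them from $M$, choosing the one with an empty petal if there is one. This leaves $4b+1$ disjoint nonempty petals. Remove each of these independently with probability $1/2$, and call the result $M'$.

For each petal there is a pair of consecutive positions with exactly one member in it. Such a pair has exactly one member in $M'$ with probability $1/2$, and it serves at most two petals. So the expectation of $\alt(M')$ is at least $(4b+1)/4>b$. This contradicts (ii).

\emph{(iv) $\Lam'$ is a parse with well-linked members.} By (ii) and (iii), $M^\circ$ has $\rho(M^\circ)\le b$ and size greater than $2t$. In any partition of $M^\circ$ into two blocks, one has size greater than $t$, hence $\rho\ge b$. So $M^\circ$ is well-linked by Lemma~\ref{lem:trans}.

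If $M,N$ are rivals, $M^\circ$ and $N^\circ$ are disjoint. Suppose $M\subseteq N$. A rival of $N$ is not contained in $M$, and by (i) it does not contain $M$. So it is a rival of $M$, and $M^\circ\subseteq N^\circ$.

\emph{(v) $\Lam'$ is $(b,t')$-good for $t'=T+e+2$.} Suppose $X$ is a block of $Y'\in\Lam'$, with more than $t'$ children in $\Lam'$ and $\rho(X)\le b$. Either $Y'=Y$ or $Y'=M^\circ\subseteq Y$, for some $Y\in\Lam$. In both cases $X$ is a tight block of $Y$ in $\Lam$, because the new sets avoid the first child of $Y$. Hence some $N\in\mathcal M$ contains $X$ and has $\min N=\min X$.

By (iii), $N^\circ$ meets at least two children of $Y'$ in $\Lam'$. As $N^\circ\in\Lam'$, this forces $N^\circ\supseteq Y'$. But $\min N=\min X>\min Y'$, a contradiction.

Finally, the construction only quantifies over members of $\Lam$ and sets with $\rho\le b$, and only counts children up to fixed thresholds. So it is first-order.
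\end{proof}

\begin{thm}\label{thm:parse}
For every $w$ there are $\beta$, $t$ and an FO formula that defines, in every word of width at most $w$, a parse whose members $Y$ have $\rho(Y)\le\beta$ and at most $t+1$ children.
\end{thm}
\begin{proof}
The parse consisting of $V$ and the singletons is $(0,0)$-good. Apply Lemma~\ref{lem:refine} for $b=1,\dots,2\beta$, with $\beta$ from Lemma~\ref{lem:beta}. The result is a $(2\beta,t)$-good parse for some $t$, and its members have $\rho\le\beta$. If $C$ is the first child of $Y$, then $\rho(Y\setminus C)\le2\beta$ by \eqref{eq:posi}. So the block $Y\setminus C$ has size at most $t$.
\end{proof}

\subsection{The Collapse}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\varphi$ have quantifier rank $q$, and take the parse of Theorem~\ref{thm:parse}. Color each member $Y$ by its at most $2^\beta$ classes toward $V\setminus Y$, numbered in the order of their least positions. The \emph{type} of $Y$ is the rank-$q$ MSO type of the labeled and colored substructure induced on $Y$.

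The \emph{pattern} of $Y$ records the number of its children, the relations between color classes of distinct children, and the color in $Y$ of each color class of each child. There are finitely many patterns, and the pattern of $Y$ is FO-definable. The structure on $Y$ arises from those on its children by disjoint union and a quantifier-free redefinition. So, by the Feferman--Vaught theorem \cite{CE12}, its type is a computable function of the pattern and the children's types.

The \emph{key} of a non-singleton $Y$ is the least position of its second child. Keys are distinct. Indeed, if $Y'\subsetneq Y$ contains the key of $Y$, that position is $\min Y'$, and so it is not the key of $Y'$.

The $\Sigma_1$ sentence guesses a type at each key. It checks in FO that each guess follows from the pattern and the children's types, reading the types of singletons directly. It also checks that the type of $V$ implies $\varphi$. By induction on the parse, the only consistent guess is the correct one.
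\end{proof}

\section{Strictness of the Hierarchy}\label{sec:strict}

Let $\K$ be hereditary and of unbounded width. We first reduce to tame classes, and show that there a $\Sigma_j$ sentence passes little information across a narrow cut. We then construct words on which MSO passes more.

\subsection{Reduction to Tame Classes}

\begin{lem}\label{lem:tame}
$\K$ has a tame hereditary subclass of unbounded width.
\end{lem}
\begin{proof}
Suppose $\K$ is not tame. Apply Theorem~\ref{thm:tww}(2) to the permutation given by the lexicographic and colexicographic orders on a large square grid. Each grid point $p$ yields a row $a_p$ and a column $b_p$. By the product Ramsey theorem we can pass to a large subgrid on which the atomic type of $(a_p,b_p,a_q,b_q)$ depends only on how the two coordinates of $p$ compare with those of $q$.

Any permutation $\pi$, viewed as a set with two orders, can be drawn in such a subgrid with no repeated coordinate. Let $W_\pi\in\K$ be induced by the $a_p$ and $b_p$ with $p\in\pi$. One FO transduction produces $W_\pi$ from $\pi$, as there are finitely many possible tables of atomic types. Another recovers $\pi$ from $W_\pi$, as each of the six encodings can be undone in FO.

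Let $\pi$ range over the $321$-avoiding permutations. These have bounded twin-width \cite{TW1} and unbounded clique-width \cite{BL03}. So the same holds for the words $W_\pi$ and their substructures.
\end{proof}

From now on $\K$ is tame, with constant $g$.

\subsection{Information Across a Cut}

Write $\exp_0(x)=x$ and $\exp_{i+1}(x)=2^{\exp_i(x)}$.

\begin{lem}\label{lem:sig}
For every $\Sigma_j$ sentence $\theta$ there is $d$ with the following property. Let $W\in\K$, $N\ge1$ and $\rho(X)\le N$. The labelings of $X$ can be given at most $\exp_{j+2}(dN)$ \emph{signatures}, so that the truth of $\theta$ depends only on the signature and on the labeling of $V\setminus X$.
\end{lem}
\begin{proof}
First let $j=0$, and let $\theta$ have quantifier rank $q$. Let $B\subseteq V\setminus X$ contain one element of each class toward $X$, so $|B|\le2^N$. Fix a labeling of $X$. For a tuple $\bar x$ in $X$, let $\tau_0(\bar x)$ be its labeled atomic type together with its relations to each element of $B$. Put
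\[
\tau_{i+1}(\bar x)=\{\tau_i(\bar x,x):x\in X\}.
\]
The signature is $\tau_q$ of the empty tuple. Two labelings with the same signature give Duplicator a winning strategy in the $q$-round Ehrenfeucht--Fra\"iss\'e game. She preserves these types on $X$ and copies the moves outside $X$.

We claim that, for fixed $i$ and $\ell$, the $\ell$-tuples realize $2^{O(N)}$ types $\tau_i$. Note that equality of $\tau_i$-types is expressed by a fixed FO formula with predicates for $X$ and $B$. For $i=0$, the claim follows from Theorem~\ref{thm:tww}(1) and the Sauer--Shelah lemma applied to $B$. For the inductive step, let $F$ contain one $(\ell+1)$-tuple of each $\tau_i$-type. Then $\tau_{i+1}(\bar x)$ is determined by
\[
\{\bar y\in F:\exists x\in X\ \ \tau_i(\bar x,x)=\tau_i(\bar y)\}.
\]
This is the trace on $F$ of a fixed formula, so it takes polynomially many values in $|F|$.

A signature is therefore described by an acyclic graph with $2^{O(N)}$ nodes, each carrying $2^{O(N)}$ bits. So there are at most $\exp_2(dN)$ signatures.

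For each block of set quantifiers, from the innermost outward, define the new signature as the set of old signatures obtained by choosing the quantified sets inside $X$ in all ways. This has the required property and adds one exponential.
\end{proof}

\subsection{Gaps and Links}

Choose $W_i\in\K$ of width at least $i$, and let $U$ be a nonprincipal ultraproduct of the $W_i$. Its order is discrete and has endpoints. An \emph{interval} of $U$ has both endpoints in $U$, so it corresponds to an interval of $W_i$ for almost all $i$. Bounds on $\rho$ between finite unions of intervals transfer by \L o\'s's theorem. For arbitrary disjoint $X,Y\subseteq U$, let $\rho(X,Y)\le\infty$ be the supremum over finite subsets.

A \emph{gap} $\gamma$ is a partition of $U$ into a nonempty initial segment with no maximum and a nonempty final segment with no minimum. It has two \emph{sides}. The \emph{tails} of the left side are the sets $\{x:a\le x<\gamma\}$ with $a<\gamma$, and symmetrically on the right. Inserting two points into each gap gives a complete order with endpoints, which is compact. Hence:
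\begin{quote}
(Cov) If a tail is chosen for every side, then finitely many of these tails and finitely many positions cover $U$.
\end{quote}

Two distinct sides are \emph{linked} if $\rho(A,A')=\infty$ for all disjoint tails $A,A'$ of them. Put $C_0=|\R|(g+1)2^g$. The counting in part (2) below is similar to Simon's analysis of ordered structures \cite{Sim11}.

\begin{lem}\label{lem:links}
Let $\sigma$ be a side.
\begin{enumerate}
\item Fewer than $g$ sides are linked to $\sigma$.
\item If $O\subseteq U$ contains a tail of $\sigma$ and a tail of each side linked to $\sigma$, then $\sigma$ has a tail $A\subseteq O$ with $\rho(A,U\setminus O)\le C_0$.
\item If some side of a gap $\gamma$ is linked to a side of a gap $\gamma'\ne\gamma$, then each side of $\gamma$ is linked to some side of $\gamma'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise take disjoint tails of $\sigma$ and of $g$ sides linked to it. Moving toward the gap, we find $g$ disjoint intervals in the tail of $\sigma$, each of rank at least $g$ against each of the other tails. The finitely many witnesses in each other tail lie in an interval inside it. This contradicts tameness.

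(2) For $\sigma$ and the sides linked to it, choose tails inside $O$. For every other side, choose a tail of finite rank against some tail of $\sigma$. By (Cov) and subadditivity, some tail of $\sigma$ has finite rank against $U\setminus O$. So $U\setminus O$ has finitely many classes toward it. Shrink the tail until no further shrinking merges two classes.

Suppose at least $(g+1)2^g$ classes remain. Sort that many representatives into $g+1$ consecutive groups of $2^g$. The convex hull of at most one group contains the gap of $\sigma$, so some tail avoids the hulls of $g$ groups. Every tail contains a finite set that distinguishes all the representatives. So this tail contains $g$ disjoint intervals that each do so. Each interval has rank at least $g$ against each group, contradicting tameness. Thus fewer than $(g+1)2^g$ classes remain, which gives the bound $C_0$.

(3) Suppose the left side of $\gamma$ is linked to neither side of $\gamma'$; the right side is symmetric. Then there are disjoint intervals $[a,a']$ around $\gamma$ and $B$ around $\gamma'$ such that the tail $[a,\gamma)$ has finite rank $r$ against $B$. By \L o\'s's theorem there is a greatest $x\le a'$ with $\rho([a,x],B)\le r$, and $x>\gamma$. So no side of $\gamma$ is linked to a side of $\gamma'$.
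\end{proof}

A \emph{neighborhood} of a finite set of gaps is a union of disjoint intervals, one around each gap.

\begin{lem}\label{lem:core}
Suppose all connected components of the link graph on sides are finite. Then there is a finite nonempty set $\C$ of gaps, whose sides are closed under links, with the following property. For every $k$, $\C$ has a neighborhood $J$ such that, for every neighborhood $J'\subseteq J$, in almost all $W_i$ no set $X$ with $J'\subseteq X\subseteq J$ has $\rho(X)\le k$.
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:tangle} to each $W_i$ with $i>|\R|$. A sequence of sets $X_i$ with bounded $\rho(X_i)$ defines a finite union of intervals $X\subseteq U$. Call $X$ big if almost all $X_i$ are big. Big sets are nonempty, they are closed under intersection, and they include the complements of singletons.

Some gap $\gamma$ lies inside an interval of every big set. Otherwise every side has a tail that misses some big set, and (Cov) yields an empty big set. Let $\C$ consist of the gaps reachable from $\gamma$ through links. By Lemma~\ref{lem:links}(3), each of them has a side in the component of the left side of $\gamma$. So $\C$ is finite.

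Given $k$, choose in each $W_i$ a big set of least cardinality among those with $\rho\le k$, and let $Y\subseteq U$ be their limit. As $\rho(Y)$ is finite, no link leaves $Y$. So $Y$ contains a neighborhood $J\ne Y$ of $\C$.

Suppose $J'\subseteq X_i\subseteq J$ and $\rho(X_i)\le k$ for almost all $i$. The complement of the limit $X$ misses an interval around $\gamma$, so it is not big. Thus $X$ is big and strictly smaller than $Y$, a contradiction.
\end{proof}

\subsection{Levels}\label{sec:levels}

Let $\T$ be a finite set of sides. Choose disjoint tails $A^0_\sigma$, for $\sigma\in\T$, with union $J^0$. Take them so small that every side outside $\T$ that is linked to a member of $\T$ has a tail disjoint from $J^0$. This is possible by Lemma~\ref{lem:links}(1).

For any $M$, we choose tails $A^0_\sigma\supsetneq\dots\supsetneq A^{M+1}_\sigma$, with unions $J^0\supseteq\dots\supseteq J^{M+1}$. The \emph{pieces} $P_{\sigma,j}=A^j_\sigma\setminus A^{j+1}_\sigma$ are intervals, and we require:
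\begin{itemize}
\item[(L1)] $\rho(P_{\sigma,j},P_{\sigma',j})>C_0$ whenever $\sigma,\sigma'\in\T$ are linked;
\item[(L2)] $\rho(J^0\setminus J^j,A^{j+1}_\sigma)\le C_0$. If $\T$ is closed under links, then also $\rho(U\setminus J^j,A^{j+1}_\sigma)\le C_0$.
\end{itemize}
To obtain $J^{j+1}$, pick finitely many witnesses for (L1) in $J^j$, apply Lemma~\ref{lem:links}(2), and shrink the tails to avoid the witnesses. The \emph{level} $L_j$ is the union of the pieces with index $j$. The \emph{track} of $\sigma$ is the union of its pieces. We now regard these sets as sets of positions of a suitable $W_i$.

In each level, \emph{protect} one position of each piece and the witnesses for (L1). The number of protected positions per level depends only on $\T$.

Suppose $\T$ is connected under links. Consider a subword of the union of the levels that keeps the protected positions of every level it meets. Label the first position of each track and of each piece, and label every position with its level modulo $3$. Then \emph{the levels are MSO-definable}, by a formula independent of $\T$ and $M$. Indeed, join two pieces if they have the same residue and rank greater than $C_0$. By (L1) and (L2), the connected components are the levels.

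\subsection{Registers}

We need a form of Tutte's linking theorem; see \cite{Oum05} for graphs. For a square matrix $H$ and disjoint index sets $A,B$, an \emph{$(A,B)$-cut} is a set $D\supseteq A$ disjoint from $B$. Its \emph{rank} is that of the submatrix with rows $D$ and columns outside $D$.

\begin{lem}\label{lem:linking}
Suppose all $(A,B)$-cuts of $H$ have rank at least $n$. Then there are a set $Q$ disjoint from $A\cup B$, and a matrix $K$ that differs from $H$ only on the diagonal, such that $K[Q,Q]$ is invertible and
\[
\rk\bigl(K[A,B]+K[A,Q]\,K[Q,Q]^{-1}K[Q,B]\bigr)\ge n .
\]
\end{lem}
\begin{proof}
We use induction on the number of indices outside $A\cup B$. If there are none, take $Q=\emptyset$. Otherwise pick such an index $z$ and set $H_{zz}=1$, which changes the rank of no cut. Let $H_1$ be $H$ with $z$ deleted, and let $H_2$ be the Schur complement at $z$.

Take $(A,B)$-cuts $D$ of $H_1$ and $E$ of $H_2$, with complements $D'$ and $E'$. Their ranks are $\rk H[D,D']$ and $\rk H[E\cup\{z\},E'\cup\{z\}]-1$. By \eqref{eq:rank}, their sum plus $1$ is at least the sum of the ranks of the cuts $D\cap E$ and $D\cup E\cup\{z\}$ of $H$. So their sum is at least $2n-1$.

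Hence $H_1$ or $H_2$ satisfies the hypothesis. Apply induction to it, adding $z$ to $Q$ in the second case.
\end{proof}

\begin{prop}\label{prop:reg}
There are a constant $C$ and MSO formulas $\mathit{reg}(S)$ and $\mathit{eq}(S,S')$ such that, for all large $n$ and all $m$, there is a labeled word of $\K$ with a set $X$ satisfying the following.
\begin{enumerate}
\item $\rho(X)\le Cn^2$.
\item $\mathit{reg}$ defines $2m$ disjoint sets, the \emph{registers}, of which $m$ lie inside $X$ and $m$ outside.
\item Each of $2^n$ \emph{values} can be stored in each register, using a fixed finite set of further labels on its positions. The formula $\mathit{eq}(S,S')$ holds iff $S$ and $S'$ store the same value.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Case 1: the link graph has an infinite component.} Take a connected set $\T$ of $n$ sides, and let $M=2m$. Keep the levels $L_j$ with $j\ne m$, and use them as registers. Let $X=L_0\cup\dots\cup L_{m-1}$. By (L2), $\rho(X)\le C_0n$. A value is a set of tracks, and it is stored by labeling the pieces of the register in those tracks. Two registers are compared track by track.

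\emph{Case 2: all components are finite.} Take $\C$ from Lemma~\ref{lem:core}, and build levels for the set of all its sides. We start inside a fixed neighborhood in which the tails of any two unlinked sides have finite rank. Below, $O(\cdot)$ hides constants that depend only on $\C$, this neighborhood and $\K$. In particular, (L2) gives
\begin{equation}\label{eq:far}
\rho(U\setminus J^j,J^{j+1})=O(1).
\end{equation}

\emph{Step 1: an auxiliary graph.} Fix a component $\T$ of the sides of $\C$, and restrict the levels to its tracks. Let $Z$ be a subset of their union that contains all protected positions. The graph $H_Z$ has a \emph{hub} $(v,0)$ and \emph{ports} $(v,R)$, for $v\in Z$ and $R\in\R$. Each hub is adjacent to its own ports. Moreover, $(u,R)$ is adjacent to $(v,R^{-1})$ if $u\ne v$, $R(u,v)$ holds, and the levels of $u$ and $v$ differ by at most $1$.

We identify $H_Z$ with its adjacency matrix, and give each vertex the level of its position. By Section~\ref{sec:levels}, $H_Z$ is MSO-definable in the labeled subword induced on $Z$.

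Let $D$ be a set of vertices whose cut has rank $r$, and put $X_D=\{v:(v,0)\in D\}$. Call $j$ \emph{active} if the vertices of levels $j$ and $j+1$ are not all on the same side of the cut. We claim:
\begin{equation}\label{eq:transfer}
\text{at most $3r$ indices are active, and }\ \rho(X_D,Z\setminus X_D)=O\bigl((r+1)^2\bigr).
\end{equation}

Two consecutive levels induce a connected subgraph, through the ports of $<$ and $>$. So each active index yields a cut edge. Active indices that are congruent modulo $3$ yield an identity submatrix. This proves the first statement.

Similarly, at most $2r$ positions have a port separated from their hub. Now partition $X_D$ into $O(r+1)$ parts: its intersections with the levels $j$ and $j+1$ for active $j$, and maximal runs of the remaining levels. A run is at least two levels away from $Z\setminus X_D$, so it contributes $O(1)$ by \eqref{eq:far}. A part inside one level contributes $O(1)$ against levels at distance at least $2$. Against the other levels it contributes $O(r)$: once those $2r$ positions are removed, the matrix of each relation is a submatrix of the cut matrix. This proves \eqref{eq:transfer}.

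\emph{Step 2: high connectivity.} Put $r=n+|\R|+1$, $h=2(m+3r)+4$ and $M=2h+1$. Let $A$ and $B$ be the sets of vertices of levels $0$ and $M$. We claim that $J^0$ can be chosen so that, for some component $\T$ and $Z$ the whole union of its levels, all $(A,B)$-cuts of $H_Z$ have rank at least $n$.

Suppose each component has a cut $D$ of rank less than $n$. Let $X^*$ be the union of $J^{M+1}$ and of the sets $Z\setminus X_D$ over all components. Then $J^M\subseteq X^*\subseteq J^1$. By \eqref{eq:far}, \eqref{eq:transfer} and the finite rank between different components, $\rho(X^*)=O(n^2)$. This bound does not depend on $J^0$ or $M$. Choose $k$ above it, and take $J^0$ inside the neighborhood $J$ of Lemma~\ref{lem:core}. We get a contradiction, which proves the claim.

\emph{Step 3: a narrow cut in the middle.} For this component, take $Z$ minimal such that it contains $L_0$, $L_M$ and the protected positions, and all $(A,B)$-cuts of $H_Z$ have rank at least $n$. Our word is the one induced on $Z$. It belongs to $\K$ by heredity.

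Some $z\in Z$ of level $h$ is unprotected. Otherwise the cut consisting of the levels up to $h$ would have rank $O(1)$, which is less than $n$ for large $n$. By minimality, $H_{Z\setminus\{z\}}$ has an $(A,B)$-cut $D$ of rank less than $n$.

No level $j<h$ lies entirely outside $D$. If it did, the vertices of $D$ with level less than $j$ would form an $(A,B)$-cut of $H_Z$. Apart from zero columns, its matrix would be a submatrix of that of $D$, so its rank would be less than $n$. Symmetrically, no level $j>h$ lies entirely inside $D$.

In $H_Z$ the cut $D$ has rank at most $r$. Put $X=X_D$. By \eqref{eq:transfer}, $\rho(X)=O(n^2)$ in our word, and at most $3r$ indices are active. So we can choose $m$ disjoint pairs of consecutive levels inside $X$ and $m$ outside $X$, none containing level $0$ or $M$. These pairs are the registers, and we mark them with labels.

\emph{Step 4: values.} Apply Lemma~\ref{lem:linking} to $H_Z$. Let $A'\subseteq A$ index $n$ independent rows of the resulting matrix. A \emph{flow} is a row vector $x$, supported on $A'\cup Q$, such that $xK$ vanishes on $Q$. There is exactly one flow for each choice of $x$ on $A'$, so there are $2^n$ flows. A flow for which $xK$ vanishes on $B$ is zero.

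Suppose a flow $x$ vanishes on a register, with levels $j$ and $j+1$. Let $x'$ be its restriction to the levels above $j+1$. Since $K$ only joins equal or consecutive levels, $x'K$ vanishes on $Q$. As $x'$ is supported on $Q$ and $K[Q,Q]$ is invertible, $x'=0$. Then $xK$ vanishes on $B$, so $x=0$.

Thus a flow is determined by its restriction to any register. The values are the flows, and they are stored by restriction, using $|\R|+1$ labels. The formula $\mathit{eq}$ says that one flow extends the contents of both registers. The sets $A'$ and $Q$ and the diagonal of $K$ are given by labels. Parity is MSO-definable from the order, so $\mathit{eq}$ is an MSO formula.
\end{proof}

\subsection{Concluding Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Lemma~\ref{lem:tame} we may assume that $\K$ is tame. Fix $j$ and put $h=j+3$. An \emph{object of depth $0$} is a value from Proposition~\ref{prop:reg}. An \emph{object of depth $i+1$} is a nonempty set of objects of depth $i$. Their numbers satisfy $o_0=2^n$ and $o_{i+1}=2^{o_i}-1$, so $o_h>\exp_h(n)$.

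Write an object of depth $i+1$ as a list of exactly $o_i$ objects of depth $i$, with repetitions. An object of depth $h$ then occupies $m=o_0\cdots o_{h-1}$ registers. On each side of the cut, order the registers by their least positions, and mark the boundaries of the sublists with $h$ labels. Mark $X$ with one more label.

Equality of objects is MSO-definable by induction on the depth. At depth $0$ it is $\mathit{eq}$. At depth $i+1$ it says that each item of either list equals some item of the other. So one MSO sentence $\psi$, independent of $n$, says that the objects stored inside and outside $X$ are equal.

Suppose $\psi$ is equivalent on $\K$ to a $\Sigma_j$ sentence $\theta$. By Lemma~\ref{lem:sig}, for large $n$ the labelings of $X$ have at most
\[
\exp_{j+2}(dCn^2)\le\exp_{j+3}(n)<o_h
\]
signatures. So two distinct objects $a$ and $a'$ yield the same signature. Store $a$ outside $X$. Then $\theta$ has the same truth value whether $X$ stores $a$ or $a'$, while $\psi$ does not. This is a contradiction.
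\end{proof}

\section{Conclusions}

Among hereditary classes of structured words, existential MSO is closed under complement exactly on those of bounded clique-width. On these classes a parse tree is FO-definable, as it is for OP words. On all the others the alternation hierarchy is infinite.

Our collapse is to $\Sigma_1$ sentences that may use the order. We have not shown that these sentences can be compiled into automata with several stacks. Such a compilation would make those automata complementable on every class of bounded tree-width. We have also not treated $\omega$-words, or lower bounds for classes that are not hereditary.

\end{document}
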